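# Convergent normal forms from one symmetry, without small divisor conditions on the eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** One analytic symmetry can force convergence of the Poincaré–Dulac normalization even when the eigenvalues satisfy no arithmetic condition. The small divisors are controlled instead by the leading nonlinear resonant term. For large classes of resonant linear parts, in any dimension, almost every value of this term is admissible. In dimension three, and under an open condition in higher dimension, we also treat symmetries with arbitrary linear part.

## 1. Introduction

Consider an analytic vector field $f$ near the origin of $\mathbb C^n$ and its dynamical system
$$\dot u=f(u)=Au+F(u),\tag{1}$$
where $A\ne0$ is semisimple and $F$ is nonlinear. A formal normalizing transformation (NT), tangent to the identity, takes $f$ to a Poincaré–Dulac normal form (NF) $\hat f=Au+\hat F$. Bruno's convergence theorem [1,2] requires a strong restriction on $\hat F$ and an arithmetic Condition $\omega$ on the eigenvalues of $A$. The restriction on $\hat F$ can sometimes be replaced by the existence of an analytic *symmetry*, that is, a field $g$ with $g(0)=0$ and $[f,g]=0$.

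In the plane, any symmetry that is not a constant multiple of $f$ gives convergence [3]. Cicogna [4] extended this to dimension $n$ under three hypotheses: the linear part of $g$ is a multiple of $A$, the NF has only the obvious formal symmetries, and Condition $\omega$ holds. The second hypothesis was studied further in [5–7]. The results known to us that allow $A$ to violate Condition $\omega$ ask for more. They require analyticity of the whole formal centralizer [5,6], complete integrability [8], or a commuting family whose normal forms preserve all first integrals of a Diophantine family of linear fields [9,10].

We show that one symmetry is enough. Theorem 1 replaces Cicogna's second and third hypotheses by a condition on a single coefficient of $\hat F$. Almost every value of that coefficient satisfies it, *whatever the eigenvalues are*. Theorem 2 also removes the first hypothesis, under conditions involving no arithmetic at all. Together they give a three-dimensional analogue of the planar theorem of [3].

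## 2. Preliminary results

Let $A=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. We write $q\cdot c=\sum q_jc_j$ and $|q|=\sum|q_j|$, and $\|\cdot\|$ is the maximum norm. Real systems are treated by complexification: a real analytic field with a convergent complex NT also has a real one [8, Prop. 2.2].

For a vector $c$ of constants or series, put $D_c=\sum c_ju_j\,\partial/\partial u_j$. The linear part of $f$ is then $D_\lambda$. Following Bruno, we expand a formal field as $\sum_q u^qD_{c_q}$ and call the $q$ with $c_q\neq0$ its *exponents*. We have
$$[u^pD_\alpha,\,u^qD_\beta]=u^{p+q}D_{(q\cdot\alpha)\beta-(p\cdot\beta)\alpha}.\tag{2}$$

The exponents of nonlinear terms form the set $\mathcal N$ of integer vectors with all entries $\ge-1$, at most one negative entry, and *degree* $\sum q_j\geq1$. An integer vector is *resonant* if $q\cdot\lambda=0$. The exponents of $\hat F$ lie in the set $\mathcal N_A$ of resonant elements of $\mathcal N$.

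The first lemma is standard [6, Props. 2.2 and 2.3].

**Lemma 1.** (i) Every formal symmetry of a NF commutes with $D_\lambda$.

(ii) If such a symmetry has linear part $D_\beta$, a further transformation makes both fields commute with $D_\beta$ as well. It is a formal composition of flows of fields with exponents in $\mathcal N_A$.

For $b\in\mathbb C^n$, let $\mathfrak t(b)$ be the space of vectors $b'$ such that $q\cdot b'=0$ whenever $q\in\mathbb Z^n$ and $q\cdot b=0$. It contains $b$ and has a basis of integer vectors. The next lemma is the torus-action principle of Zung [8].

**Lemma 2.** Let $\xi_{b'}$, $b'\in\mathfrak t(b)$, be analytic fields which one formal transformation, tangent to the identity, takes to the $D_{b'}$. Then a convergent transformation does the same. If the $\xi_{b'}$ commute with $f$ and $\lambda\in\mathfrak t(b)$, it is a NT for $f$.

**Proof.** For integer $b'$, the time-$2\pi i$ flow of $\xi_{b'}$ is the identity, because its Taylor series is. An integer basis therefore generates an action $\varphi_\tau$ of a compact torus, with linear parts $L_\tau$. The average $\int L_\tau^{-1}\varphi_\tau\,d\tau$ linearizes this action. Under the last hypothesis, $f$ commutes with $D_\lambda$ in the new coordinates. ∎

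Given $w\in\mathbb R^n$ with positive entries, we call $w\cdot q$ the *weight* of $q$. We order exponents by weight and break ties lexicographically. Every series below has finitely many exponents under any given weight, so a nonzero series has a *first term*.

**Lemma 3.** Let two commuting fields have first terms $u^\gamma D_\alpha$ and $u^qD_\beta$. Then either $q\cdot\alpha=\gamma\cdot\beta=0$, or $q\cdot\alpha=\gamma\cdot\alpha$ and $\beta\in\mathbb C\alpha$.

**Proof.** The coefficient of $u^{\gamma+q}$ in the bracket gives $(q\cdot\alpha)\beta=(\gamma\cdot\beta)\alpha$. If $q\cdot\alpha=0$, we are in the first case. Otherwise $\beta$ is a nonzero multiple of $\alpha$, and substitution gives $q\cdot\alpha=\gamma\cdot\alpha$. ∎

We say that $\hat F$ has the *leading term* $u^\gamma D_\alpha$ if $\gamma$ has no negative entry and, for some $w$, it is the only exponent of $\hat F$ of least weight. This property is open in $w$, so $w$ can be taken integer.

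Bruno's Condition $\omega$ bounds the nonzero numbers $|q\cdot\lambda|$ from below. We use the following condition on the pair $(\lambda,\alpha)$ instead.

*Condition $\Omega$.* Put
$$d(q)=\min\{1,\ \max(|q\cdot\lambda|,|q\cdot\alpha|)\},\qquad \Omega_m=\min\{d(q):q\in\mathbb Z^n,\ 0<|q|\le2^m\}.$$
Then all $\Omega_m$ are positive and $\sum_m2^{-m}\ln(1/\Omega_m)<\infty$.

By the Borel–Cantelli lemma, almost every $\alpha\in\mathbb C^n$ is Diophantine, meaning that $|q\cdot\alpha|\ge C|q|^{-n}$ for some $C>0$ and all $q\neq0$. For such $\alpha$, Condition $\Omega$ holds *for every* $\lambda$.

## 3. Symmetries and arbitrary eigenvalues: a general result

The idea is to pass to a ring of Laurent series in which the leading term can be divided out, as with Bruno's power transformations [2]. There $\alpha$ acts as a second set of eigenvalues. Convergence of a power series can then be read off in the larger ring.

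**Theorem 1.** Suppose that a NF of $f$ has leading term $u^\gamma D_\alpha$ and that Condition $\Omega$ holds. The following are equivalent.

a) $f$ has a convergent NT.

b) $f$ has an analytic symmetry $g$, not a constant multiple of $f$, whose linear part is a multiple of $A$ (possibly zero).

c) Every formal symmetry of $f$ converges.

**Proof.** Lemma 2 with $b=\lambda$ shows that c) implies a). If a) holds, take for $g$ the field $D_\lambda$ of the normal coordinates. It is not a multiple of $f$, because $\hat F\ne0$. It remains to prove that b) implies c).

*Step 1: splitting $f$.* Let $g$ have linear part $cA$. In normal coordinates $S=g-cf$ is nonzero. By Lemma 1 it has exponents in $\mathcal N_A$ and commutes with $\hat F$.

By Condition $\Omega$, no nonzero integer vector is orthogonal to both $\lambda$ and $\alpha$. Lemma 3 therefore shows that the first term of $S$ is $\kappa u^\gamma D_\alpha$ with $\kappa\ne0$. The same argument shows that $S-\kappa\hat F$ has no first term, so it vanishes. Hence
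$$h=(g-cf)/\kappa,\qquad k=f-h$$
are analytic fields, equal to $\hat F$ and $D_\lambda$ in normal coordinates.

*Step 2: a formal model.* Take $w$ integer. For $N$ large and $\varepsilon>0$ small, the additive semigroup
$$\Gamma=\{q\in\mathbb Z^n:\ w\cdot q\ge\varepsilon|q|\}$$
contains:

- all non-negative integer vectors;
- $q-\gamma$ for every exponent $q$ of $\hat F$;
- both $q$ and $q-\gamma$ for every $q\in\mathcal N$ of degree at least $N$.

A *$\Gamma$-series* is a sum $\sum_{q\in\Gamma}c_qu^q$. We call it convergent if $\sum\|c_q\|t^{w\cdot q}<\infty$ for some $t>0$. For power series this is ordinary convergence.

Apply a high-order polynomial truncation of the NT. Then
$$k=D_{\lambda+K(u)},\qquad h=u^\gamma D_{\alpha+H(u)},$$
where $K,H$ are convergent $\Gamma$-series without constant term. The remaining part of the NT is a substitution of the form $u_j=y_je^{\psi_j(y)}$, with $\psi$ a $\Gamma$-series without constant term. We abbreviate such substitutions to $u=ye^\psi$. They form a group.

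By the chain rule, $u=ye^\psi$ takes $k$ to $D_\lambda$ and $h$ to
$$h_0=y^\gamma(1+\mu y^\gamma)^{-1}D_\alpha\qquad(\mu\in\mathbb C)$$
exactly when
$$D_\lambda\psi=K(ye^\psi),\tag{3}$$
$$D_\alpha\psi-(\gamma\cdot\psi)\alpha=(1+\mu y^\gamma)e^{\gamma\cdot\psi}\big(\alpha+H(ye^\psi)\big)-\alpha-(\gamma\cdot\psi)\alpha.\tag{4}$$

The left side of (4) acts on the coefficient $\psi_q$ by $\mathcal L_qx=(q\cdot\alpha)x-(\gamma\cdot x)\alpha$. When the denominators are nonzero,
$$\mathcal L_q^{-1}x=\frac1{q\cdot\alpha}\Big(x+\frac{\gamma\cdot x}{(q-\gamma)\cdot\alpha}\,\alpha\Big).\tag{5}$$

We claim that (3) and (4) have a formal solution for some $\mu$. Applying the NT first, we may assume for this purpose that $K=0$ and that $H$ has only resonant exponents. Solve (4) by increasing weight, using only resonant exponents, so that (3) holds automatically. Formula (5) applies for $q\ne\gamma$. For $q=\gamma$, the range of $\mathcal L_\gamma$ is the hyperplane $\gamma\cdot x=0$, and the right side is $\mu\alpha$ plus known terms. Since $\gamma\cdot\alpha\neq0$, we can choose $\mu$ to put it in that hyperplane. This proves the claim.

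Fix such a solution $\psi$ for the original convergent $K,H$.

*Step 3: $\psi$ converges.* The pair of right sides of (3) and (4) has the form
$$R=\sum_{p\in\Gamma,\ l\ge0}y^p\,T_{p,l}(\psi,\dots,\psi),$$
where $T_{p,l}$ is $l$-linear and $T_{0,0}=T_{0,1}=0$. Since $|p|\le w\cdot p/\varepsilon$, the series $\sum\|T_{p,l}\|t^{w\cdot p}s^l$ converges for small $t,s$.

For $q\ne\gamma$, use (3) if $|q\cdot\lambda|$ is at least one of $|q\cdot\alpha|$ and $|(q-\gamma)\cdot\alpha|$. Otherwise use (4) and (5). Either way,
$$\|\psi_q\|\le C\|R_q\|/\Delta(q),\qquad\Delta(q)=d(q)\,d(q-\gamma).\tag{6}$$
Put $\Delta(\gamma)=d(\gamma)$, and let $F_{p,l}=C\|T_{p,l}\|$, with $\|\psi_\gamma\|$ added to $F_{\gamma,0}$. Let $\sigma=\sum\sigma_qy^q$ be the solution without constant term of
$$\sigma=\sum F_{p,l}\,y^p\sigma^l.$$
Its coefficients are non-negative. Substituting $y_j=t^{w_j}$ and applying the implicit function theorem shows that it converges.

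Induction on the weight in (6) gives $\|\psi_q\|\le\delta_q\sigma_q$. Here $\delta_q$ is the maximum of $\prod\Delta(p)^{-1}$, the product running over the labels $p$ of a rooted tree with these properties:

- the labels lie in $\Gamma\setminus\{0\}$, and the root has label $q$;
- each label, minus the sum of the labels of its children, lies in $\Gamma$;
- this difference is nonzero unless there are at least two children.

Such a tree has at most $2\,w\cdot q$ vertices. We bound the product by the Siegel–Bruno counting argument [1,11].

Fix $\gamma'\in\{0,\gamma\}$ and $m\ge m_0$, where $2^{m_0}\geq2|\gamma|$. Call a vertex *small* if its label satisfies $p\ne\gamma'$ and $d(p-\gamma')<\Omega_m/2$. Then $|p-\gamma'|>2^m$, so $|p|>2^{m-1}$. If $p'$ labels a small descendant of this vertex, then $p-p'\in\Gamma\setminus\{0\}$ and $d(p-p')<\Omega_m$. Hence $|p-p'|>2^m$.

Assign to each small vertex its weight minus the weights of its nearest small descendants. These numbers are non-negative and sum to at most $w\cdot q$. The number exceeds $\varepsilon2^{m-1}$ when the vertex has at most one nearest small descendant. Small vertices with two or more such descendants are no more numerous than those with none. So there are at most $4\,w\cdot q/(\varepsilon2^m)$ small vertices.

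Sorting the vertices by the largest $m$ for which they are small, and adding over both values of $\gamma'$, we get
$$\ln\delta_q\le2\,w\cdot q\,\Big(2\ln\frac2{\Omega_{m_0}}+\frac4\varepsilon\sum_{m\ge m_0}2^{-m}\ln\frac2{\Omega_{m+1}}\Big).$$
Condition $\Omega$ makes the bracket finite, so $\psi$ converges.

The inverse substitution $y=ue^{\phi}$ satisfies $\phi=-\psi(ue^\phi)$. It converges by the same majorant argument, now without divisors.

*Step 4: the symmetries converge.* Let $\xi$ be a formal symmetry of $f$. By Lemma 1 it commutes with $k$ and $h$. In the variables $y$, it has exponents in a translate of $\Gamma$ and commutes with $D_\lambda$ and $h_0$.

Its exponents are therefore resonant. By Lemma 3, its first term is either $D_\beta$ with $\gamma\cdot\beta=0$ or a multiple of $y^\gamma D_\alpha$. The fields $D_\beta$ and $h_0$ themselves commute with $D_\lambda$ and $h_0$. Subtracting them and applying Lemma 3 again gives
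$$\xi=D_\beta+\kappa'h_0$$
for some constant $\kappa'$.

The substitution and its inverse converge, so $\xi$ is also given by a convergent $\Gamma$-series in $u$. The coefficients of that series are the Taylor coefficients of $\xi$. Hence $\xi$ is analytic. ∎

**Remark 1.** Step 1 shows that the hypothesis of [4] on formal symmetries follows from ours. For one resonance, this leading-term computation appears in [5,6].

A similar argument shows that $f$ has no nonconstant formal first integral: its first nonzero exponent would be orthogonal to both $\lambda$ and $\alpha$. Thus the integrability hypotheses of [8–10] are not assumed here. Statement c), which is a hypothesis in [6, Thm. 4.2], has become a conclusion.

**Corollary 1.** Statements a), b), c) are equivalent in each of the following cases, with no arithmetic condition on $A$.

(i) $\mathcal N_A$ is nonempty and none of its elements has a negative entry, and one specified coefficient $\alpha$ of $\hat F$ lies outside a fixed null set.

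(ii) $\mathcal N_A$ has exactly one element of least degree, this element has no negative entry, and its coefficient $\alpha$ lies outside a fixed null set.

(iii) $A$ has a zero eigenvalue, and the quadratic part of $\hat F$ lies outside a fixed null set. Arbitrary multiplicities and further resonances are allowed.

All other coefficients of $\hat F$ are unrestricted.

**Proof.** In case (i), choose $w$ with rationally independent entries. In case (ii), choose $w=(1,\dots,1)$. Then $\mathcal N_A$ has a single element of least weight, and Theorem 1 applies when its coefficient is Diophantine.

In case (iii), let $Q$ be the space of quadratic fields commuting with $D_\lambda$, and put
$$Z=\{(P,e):\ P\in Q,\ 0\ne e\in\ker A,\ P(e)=e\}.$$
For $e\in\ker A$, the matrix $J=DP(e)$ commutes with $A$, and $P(e)=Je/2$. For fixed $e\neq0$, every $J$ commuting with $A$ occurs. Indeed, take $P(u)=\ell(u)Ju-\frac12\ell(u)^2Je$, where $\ell$ is a linear form with $\ell A=0$ and $\ell(e)=1$. So $Z$ is a manifold of the same dimension as $Q$.

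On $Z$, write the eigenvalues of $J$ as $2,\alpha_2,\dots,\alpha_n$. By Fubini's theorem, $\alpha=(1,\alpha_2,\dots,\alpha_n)$ is Diophantine outside a null subset of $Z$. The projection of this subset to $Q$ is null. The projection $Z\to Q$ is algebraic, and it is locally invertible where $J-I$ is invertible on $\ker A$. Its image therefore has full measure.

So almost every $P$ admits an $e$ for which $\alpha$ is Diophantine. Then $J$ has simple eigenvalues. In a common eigenbasis of $A$ and $J$ beginning with $e$,
$$P=u_1D_\alpha+(\text{terms not involving }u_1).$$
For $w=(2,3,\dots,3)$, the term $u_1D_\alpha$ has weight $2$ and every other term of $\hat F$ has weight at least $3$. Theorem 1 applies. ∎

**Example 1.** Consider two oscillators with *any* irrational frequency ratio $\omega_1/\omega_2$ and with NF
$$\dot z_j=i\omega_jz_j+z_j\big(c_{j1}|z_1|^2+c_{j2}|z_2|^2\big)+\cdots,\qquad j=1,2.$$
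In the coordinates $(z_1,\bar z_1,z_2,\bar z_2)$, take $w=(1,1,2,2)$ and $\gamma=(1,1,0,0)$. Then $\alpha=(c_{11},\bar c_{11},c_{21},\bar c_{21})$.

Assume $\operatorname{Re}c_{11}\ne0$ and $\omega_1\operatorname{Im}c_{21}\ne\omega_2\operatorname{Im}c_{11}$. Then $d(q)$ is bounded away from zero unless $q_1=q_2$ and $q_3=q_4$. In that case $q\cdot\alpha=2(q_1\operatorname{Re}c_{11}+q_3\operatorname{Re}c_{21})$. So Theorem 1 applies whenever $\operatorname{Re}c_{21}/\operatorname{Re}c_{11}$ is a Bruno number.

**Example 2.** Condition $\Omega$ cannot be omitted. Let $\theta>0$ be irrational and not a Bruno number. By [12,13], there is an analytic field $X(u_2,u_3)$ with eigenvalues $1,-\theta$ that is not analytically linearizable. Put
$$f=u_1^2\,\partial/\partial u_1+X,\qquad g=X.$$
Here $\lambda=(0,1,-\theta)$ and $\alpha=(1,0,0)$, and b) holds.

A convergent NT would linearize the semisimple part of $f$, which is $X$. Restricting the linearizing functions to $u_1=0$ would give a contradiction. For these vectors $\lambda,\alpha$, Condition $\Omega$ says precisely that $\theta$ is a Bruno number. It is therefore optimal in this family.

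## 4. Symmetries with arbitrary linear part: a special case

We now replace the arithmetic on $\alpha$ by inequalities.

*Condition P.* There is $\gamma\in\mathcal N_A$, with no negative entry, whose coefficient $\alpha$ in $\hat F$ satisfies $\gamma\cdot\alpha\ne0$. Moreover, $a=\alpha/(\gamma\cdot\alpha)$ satisfies
$$\operatorname{Re}(q\cdot a)>1\qquad\text{for all }q\in\mathcal N_A,\ q\neq\gamma.$$

If $\mathcal N_A=\{\gamma,2\gamma,\dots\}$, the condition just says $\gamma\cdot\alpha\neq0$.

Condition P forces the $\lambda_j$ to be distinct. Otherwise both vectors $\gamma\pm(e_i-e_j)$ would lie in $\mathcal N_A$, and they cannot both satisfy the inequality. So every symmetry has diagonal linear part. Also, the transformations of Lemma 1(ii) leave $\alpha$ unchanged, since they alter $\hat F$ only at exponents with $\operatorname{Re}(q\cdot a)\ge2$.

**Theorem 2.** Assume Condition P, and let $g$ be an analytic symmetry with linear part $D_\beta$. Suppose that $w=\operatorname{Re}(a+v)$ has positive entries for some $v\in\mathbb C\lambda+\mathbb C\beta$.

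1. For some constant $c$, the field $k=g-cf$ is formally conjugate to $D_b$, where $b=\beta-c\lambda$.
2. Suppose also that, for some $s\in\mathbb C$, the entries of $\lambda-sb$ lie on one real line through the origin. Then $k$ is *analytically* linearizable.
3. If in addition every integer relation $q\cdot b=0$ implies $q\cdot\lambda=0$, then $f$ has a convergent NT.

The hypothesis in 2 holds when the eigenvalues of $A$ lie on a line through the origin, for instance when they are purely imaginary. The hypotheses in 2 and 3 both hold when $g$ is as in b) of Theorem 1, since $b$ is then a nonzero multiple of $\lambda$.

The proof uses orbits that tend to the origin at a polynomial rate, as in the parabolically attracting case of [14]. It then uses the symmetry to match local normalizations. This has its origin in the sectorial theory of [15,16]; the latter assumes Diophantine eigenvalues, which we do not.

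**Proof.** *Step 1: the formal statement.* By Lemma 1, we may write formally $f=D_\lambda+\hat F$ and $g=D_\beta+S$. All exponents of $\hat F$ and $S$ lie in $\mathcal N_A$ and are orthogonal to $\beta$. In particular $\gamma\cdot\beta=0$.

These exponents satisfy $w\cdot q=\operatorname{Re}(q\cdot a)\ge1$, with equality only for $\gamma$. Since $[S,\hat F]=0$, Lemma 3 gives $S=c\hat F$, as in Step 1 of Theorem 1. This proves 1.

Fix $b'\in\mathfrak t(b)$, and let $\xi$ be the formal field equal to $D_{b'}$ in these coordinates. It commutes with $f$ and $k$. By Lemma 2, statements 2 and 3 follow once we prove that every such $\xi$ converges.

*Step 2: logarithmic coordinates.* Choose $\kappa$ so that $\nu=\kappa(\lambda-sb)$ is purely imaginary and $|\kappa\,\gamma\cdot\alpha|=1$. Put
$$p=\kappa(f-sk),\qquad z=-\frac1{\kappa(\gamma\cdot\alpha)u^\gamma},$$
and write $v=-\sigma\nu-\sigma'b$. Let $L=2e^{|\gamma|}(1+|\gamma|\|a\|)$ and $M=L+3$.

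Apply a high-order truncation of the formal transformation of Step 1. We may then assume that $p-\tilde p$, $k-D_b$ and $\xi-D_{b'}$ have only exponents of weight at least $M$. Here $\tilde p$ is a Taylor polynomial of $D_\nu+\kappa\hat F$.

We use $x=\ln u$ and identify a field $D_{c(u)}$ with the vector function $c(e^x)$. Consider the convex domains
$$W(C,R)=\{x:\ |z|>R,\ \ \|\operatorname{Re}x+w\ln|z|\,\|<C\}.$$
On these, $|u^q|\le e^{C|q|}|z|^{-w\cdot q}$. So an analytic field whose exponents have weight at least $m$ is $O(|z|^{-m})$, together with its first derivatives. This holds once $R$ is large in terms of $C$ and the radius of convergence. Thus, for some $\delta\in(0,1]$,
$$p=\nu-a/z+O(|z|^{-1-\delta}),\qquad p-\tilde p=O(|z|^{-M}),\qquad k-b=O(|z|^{-M}).\tag{7}$$

*Step 3: orbits tending to the origin.* Fix $x_0\in W(1,R)$ and put $r=|z(x_0)|$. We take $R$ large, and all estimates are uniform in $x_0$. Changing the sign of $\kappa$ changes the signs of $p,\nu,z,\sigma$, so we may assume $\operatorname{Re}z(x_0)\ge0$.

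Let $U$ be the tube of radius $\rho=1/(10|\gamma|)$ around the real affine subspace
$$\Pi(x_0)=\{x_0+i\tau:\ \tau\in\mathbb R^n,\ \gamma\cdot\tau=0\}.$$
For $t\geq0$, consider the time-dependent fields
$$X_t=p+\frac{\sigma p+\sigma'k}{r+t},\qquad \tilde X_t=\tilde p+\frac{\sigma\tilde p+\sigma'b}{r+t},$$
with flows $\varphi_t,\tilde\varphi_t$. The flow $\varphi_t$ preserves $k$. The flow $\tilde\varphi_t$ preserves every constant field in $\mathfrak t(b)$.

We claim that an orbit $x(t)$ of $X_t$ starting in $U$ exists for all $t\ge0$ and satisfies
$$\tfrac12(r+t)\le|z|\le2(r+t),\qquad\|\operatorname{Re}x+w\ln|z|\,\|\le C_1,\tag{8}$$
where $C_1$ depends only on $a$ and $v$.

Recall that $\gamma\cdot\nu=\gamma\cdot b=0$ and $\gamma\cdot a=1$. As long as (8) holds with slightly worse constants, (7) gives
$$\dot z=1+O((r+t)^{-\delta}),$$
$$\frac d{dt}\big(x+a\ln z+v\ln(r+t)-\nu t\big)=O((r+t)^{-1-\delta}).$$

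Initially $0.9r\le|z|\le1.2r$ and $|\arg z|\le\pi/2+0.1$. Hence $|z(0)+t|\ge0.6(r+t)$. The first equation gives $|z(t)-z(0)-t|\le t/10$. This yields the first part of (8), and also $|\arg z|<\pi$. Integrating the second equation and taking real parts yields the second part, because $\operatorname{Re}\nu=0$. The claim follows by continuation.

*Step 4: local linearization of $k$.* Within distance $1$ of $x(t)$, we have $|z|\ge e^{-|\gamma|}(r+t)/2$. There the Jacobians of $X_t$ and $\tilde X_t$ have norm at most $L/(r+t)$, and $X_t-\tilde X_t=O((r+t)^{-M})$.

Let $y_T(t)$ be the orbit of $\tilde X_t$ with $y_T(T)=x(T)$. Gronwall's inequality, applied backwards in time, gives for $0\le t\le T$
$$\|y_T(t)-x(t)\|\le C\int_t^T\Big(\frac{r+t'}{r+t}\Big)^L(r+t')^{-M}dt'=O((r+t)^{1-M}).$$
This stays below $1$, so the orbit $y_T$ exists on the whole interval.

Thus $H_T=\tilde\varphi_T^{-1}\circ\varphi_T$ is defined and holomorphic on $U$. Along these orbits,
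$$\|D\varphi_T^{-1}\|,\ \|D\tilde\varphi_T^{-1}\|\le(1+T/r)^L.\tag{9}$$
For $T'>T$, Gronwall's inequality also gives $H_{T'}-H_T=O((r+T)^{1-M+L}r^{-L})$. So $H_T$ converges uniformly to a holomorphic map $H=\mathrm{id}+O(r^{1-M})$. The difference $H-\mathrm{id}$ is periodic under $\Lambda=2\pi i(\mathbb Z^n\cap\gamma^\perp)$. By Cauchy's estimates, $DH$ is close to $I$ on smaller tubes.

The invariance properties of the two flows give
$$DH_T\,k-b=D\tilde\varphi_T^{-1}\big(k(x(T))-b\big),\qquad (DH_T)^{-1}b'=D\varphi_T^{-1}b'.$$
By (7) and (9), the first expression tends to zero. Hence
$$DH\,k=b.\tag{10}$$

Given $M'\ge M$, let $\eta$ be a Taylor polynomial of $\xi$ of such high order that $[p,\eta]$ and $[k,\eta]$ are $O(|z|^{-M'})$. The same $R$ serves for every $\eta$, since these brackets converge wherever $p$ and $k$ do.

Because $\eta-b'=O(|z|^{-M})$, we have $(DH)^{-1}b'=\lim_{T\to\infty} D\varphi_T^{-1}\eta(x(T))$. Therefore
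$$(DH)^{-1}b'-\eta=\int_0^\infty D\varphi_t^{-1}[X_t,\eta](x(t))\,dt=O(r^{1-M'}).\tag{11}$$

*Step 5: matching.* Write $H_{x_0}$ for the map just constructed, and define
$$E(x_0)=DH_{x_0}(x_0)^{-1}b'.$$
We show that $E=(DH_{x_0})^{-1}b'$ near $x_0$, so that $E$ is holomorphic.

Let $x_1\in W(1,R)$ satisfy $\|x_1-x_0\|<\rho/4$. Both $H_{x_0}$ and $H_{x_1}$ are $C^1$-close to the identity on the tube of radius $\rho/2$ around $\Pi(x_1)$. So
$$G=H_{x_0}\circ H_{x_1}^{-1}-\mathrm{id}$$
is holomorphic and $\Lambda$-periodic on the tube of radius $\rho/4$. By (10), $DG\,b=0$.

Expand $G(H_{x_1}(x_1)+i\tau)$ in a Fourier series on the torus of real $\tau$ with $\gamma\cdot\tau=0$. Its characters are the functions $e^{iq\cdot\tau}$ with $q\in\mathbb Z^n$. Both $b$ and $b'$ are orthogonal to $\gamma$, so they are complexified tangent vectors of this torus.

The equation $DG\,b=0$ leaves only characters with $q\cdot b=0$. These also satisfy $q\cdot b'=0$. Hence $DG\,b'=0$ at $H_{x_1}(x_1)$, which says that $E(x_1)=DH_{x_0}(x_1)^{-1}b'$.

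*Step 6: convergence.* The function $E$ is holomorphic on $W(1,R)$ and periodic under $2\pi i\mathbb Z^n$. It therefore has a convergent Laurent expansion in $u$.

On the torus $|u_j|=r^{-w_j}$ we have $|z|=r$. By (11), the coefficient of $u^q$ in $E-\eta$ is $O(r^{1-M'+w\cdot q})$. Choose $M'>1+w\cdot q$ and let $r\to\infty$: the coefficient vanishes.

Since $\eta$ can be taken of arbitrarily high order, the Laurent series of $E$ is $\xi$. So the power series $\xi$ converges absolutely at a point with no zero coordinate, and it is analytic. ∎

In Example 1, Condition P holds when $\operatorname{Re}c_{21}/\operatorname{Re}c_{11}>1$, and we can take $v=0$. On this open set of coefficients, every analytic symmetry is a multiple of $f$ plus an analytically linearizable field.

In dimension three, the two theorems together cover all symmetries. Call a field *periodic* if it is analytically conjugate to $D_b$, with $b$ a complex multiple of an integer vector. The zero field is included.

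Suppose that $n=3$, that $\dot u=Au$ has a nonconstant polynomial first integral, and that $\lambda$ is not a multiple of an integer vector. (If it is such a multiple, there are no small divisors.) The integer relations of $\lambda$ are then the multiples of one non-negative vector $\gamma$, and $\mathcal N_A=\{\gamma,2\gamma,\dots\}$. Let $\alpha$ be the coefficient of $u^\gamma$ in $\hat F$.

**Corollary 2.** In this setting, assume Condition $\Omega$, which holds for almost every $\alpha$ whatever $\lambda$ is. Then $f$ has a convergent NT if and only if it has an analytic symmetry that is not the sum of a constant multiple of $f$ and a periodic field.

**Proof.** Condition $\Omega$ gives $\gamma\cdot\alpha\ne0$, so Condition P holds. Let $g$ be a symmetry of the stated kind, with linear part $D_\beta$. By Lemma 1(ii), $\gamma\cdot\beta=0$. If $\beta\in\mathbb C\lambda$, apply Theorem 1.

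Otherwise $\lambda$ and $\beta$ span $\gamma^\perp$. We can then take $v=(1,1,1)/|\gamma|-a$ in Theorem 2. The plane $\gamma^\perp$ contains a real vector not parallel to $b$, and this vector is a multiple of some $\lambda-sb$. So $g-cf$ is analytically linearizable. It is not periodic, so the only integer relations of $b$ are the multiples of $\gamma$. Statement 3 of Theorem 2 gives convergence.

Conversely, in convergent normal coordinates take $g=D_\lambda$. The field $D_\lambda-c\hat f$ is linearizable only for $c=0$, and it is then not periodic. ∎

**Remark 2.** The periodic exception is necessary. For $\lambda_2\ne0$, the system
$$\dot u_1=u_1^2,\qquad\dot u_2=(\lambda_2+\alpha_2u_1)u_2+u_1^2,\qquad\dot u_3=(\lambda_3+\alpha_3u_1)u_3$$
has the symmetry $u_3\,\partial/\partial u_3$. Its formal invariant curve $u_3=0$, $u_2=\sum_{j\ge2}c_ju_1^j$ satisfies $\lambda_2c_2=-1$ and $\lambda_2c_{j+1}=(j-\alpha_2)c_j$. Unless $\alpha_2$ is an integer $\geq2$, this curve diverges, and so does every NT.

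**Remark 3.** Our results require a leading term, so they do not contain every case of [4]. For $A=\mathrm{diag}(1,-1,2,\theta)$ with $\theta$ irrational, the generic NF has no leading term in our sense. We do not know whether Condition $\omega$ can be removed for generic fields with this linear part.

## References

[1] A. D. Bruno, Analytical form of differential equations, *Trans. Moscow Math. Soc.* **25** (1971) 131; **26** (1972) 199.

[2] A. D. Bruno, *Local Methods in Nonlinear Differential Equations*, Springer, 1989.

[3] A. D. Bruno and S. Walcher, Symmetries and convergence of normalizing transformations, *J. Math. Anal. Appl.* **183** (1994) 571.

[4] G. Cicogna, Convergent normal forms of symmetric dynamical systems, arXiv:solv-int/9704003 (1997).

[5] S. Walcher, On convergent normal form transformations in presence of symmetries, *J. Math. Anal. Appl.* **244** (2000) 17.

[6] G. Cicogna and S. Walcher, Convergence of normal form transformations: the role of symmetries, *Acta Appl. Math.* **70** (2002) 95; arXiv:1309.4233.

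[7] N. Kruff, S. Walcher and X. Zhang, Centralizers and normalizers of local analytic and formal vector fields, arXiv:2004.11599.

[8] N. T. Zung, Convergence versus integrability in Poincaré–Dulac normal form, *Math. Res. Lett.* **9** (2002) 217; arXiv:math/0105193.

[9] L. Stolovitch, Singular complete integrability, *Publ. Math. IHÉS* **91** (2000) 133.

[10] L. Stolovitch, Normalisation holomorphe d'algèbres de type Cartan de champs de vecteurs holomorphes singuliers, *Ann. of Math.* **161** (2005) 589.

[11] J. Pöschel, On invariant manifolds of complex analytic mappings near fixed points, *Expo. Math.* **4** (1986) 97.

[12] J.-C. Yoccoz, Théorème de Siegel, nombres de Bruno et polynômes quadratiques, *Astérisque* **231** (1995) 3.

[13] R. Pérez-Marco and J.-C. Yoccoz, Germes de feuilletages holomorphes à holonomie prescrite, *Astérisque* **222** (1994) 345.

[14] F. Bracci and D. Zaitsev, Dynamics of one-resonant biholomorphisms, arXiv:0912.0428; F. Bracci, J. Raissy and D. Zaitsev, Dynamics of multi-resonant biholomorphisms, arXiv:1106.1962.

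[15] J. Martinet and J.-P. Ramis, Classification analytique des équations différentielles non linéaires résonnantes du premier ordre, *Ann. Sci. École Norm. Sup.* **16** (1983) 571.

[16] L. Stolovitch, Classification analytique de champs de vecteurs 1-résonnants de $(\mathbb C^n,0)$, *Asymptotic Anal.* **12** (1996) 91.
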